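\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{result}{Result}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\capa}{\operatorname{cap}}

\title{A Short Proof of the Markov Type Inequality\\ for Maximal Univalent Lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jatar and Ng sharpened Eremenko's Markov type inequality for the largest lemniscate region on which a polynomial is univalent. Their proof deforms an extremal polynomial quasiconformally, and then applies a capacity comparison and Eremenko's inequality. We give a direct proof, valid in every degree $d\ge2$, which needs none of these steps. It factors one rational function in two ways and applies the area theorem. The same argument lowers the constant from about $d^2/2$ to $\frac3{14}(d+1)^2$ for $d\ge4$. This gives the lower bound $\frac{7}{3(d+1)^2}$ in the dual mean value problem.
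\end{abstract}

\section{Introduction and statement of results}

\subsection{The mean value problem and its dual}

Let $\mathcal P_d$ be the set of polynomials $P$ with $2\le\deg P\le d$, $P(0)=0$ and $P'(0)\ne0$. For a critical point $b$ of $P$, put
\[
S(P,b)=\left|\frac{P(b)}{bP'(0)}\right|.
\]
Smale \cite{Smale} proved in 1981 that $\min_bS(P,b)\le4$, and conjectured that $4$ could be replaced by $1$. A counterexample was found in 2026; see \cite{AC,JN2}. The dual conjecture, due to Dubinin and Sugawa \cite{DS} and independently to Ng, asserts that $\max_bS(P,b)\ge1/d$. Dubinin \cite{Dub} obtained the lower bound $1/d^2$, and Jatar and Ng \cite{JN} raised it to $(d-\frac12)^{1/d}/d^2$.

Their bound comes from an inequality of Markov type. For a continuum $E$ of logarithmic capacity $\capa E$ and a polynomial $P$ of degree $d$, Eremenko \cite{Er} proved the sharp estimate
\[
\capa E\cdot\sup_E|P'|\le2^{1/d-1}d^2\sup_E|P|,
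\]
which Pommerenke \cite{Pom} had obtained with the constant $ed^2/2$. Jatar and Ng showed that the constant falls below $d^2/2$ for the regions defined next.

\subsection{Statement of results and preliminary constructions}

For $P\in\mathcal P_d$, write $D(P,s)$ for the component of $\{|P|<s\}$ that contains $0$. Let $t(P)$ be the largest $s$ for which $P$ maps $D(P,s)$ conformally onto $\{|\zeta|<s\}$. Equivalently, $t(P)$ is the radius of convergence of the branch $f$ of $P^{-1}$ with $f(0)=0$. Following \cite{JN}, we call $\Omega=D(P,t(P))$ the \textbf{maximal univalent lemniscate}.

The cluster set of $f$ at a point $\zeta$ with $|\zeta|=t(P)$ is connected and lies in the finite set $P^{-1}(\zeta)$. So $f$ extends continuously to the closed disk, where $P\circ f$ is still the identity. Hence $\Omega$ is a Jordan domain and $P$ is injective on $\overline\Omega$.

Our aim is a simple proof of the following theorem.

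\begin{result}[Jatar and Ng; {\cite[Theorem 3]{JN}}]
For $d\ge2$ and $P\in\mathcal P_d$,
\[
\capa\overline\Omega\cdot\sup_{\overline\Omega}|P'|\le C_d\,t(P),
\qquad\text{where}\quad
C_d=\Bigl(\frac2{2d-1}\Bigr)^{1/d}\frac{d^2}2<\frac{d^2}2 .
\]
\end{result}

We obtain it in a stronger form.

\begin{theorem}\label{main}
Put $B_2=\sqrt{8/3}$, $B_3=\frac8\pi e^{1/4}$, and $B_d=\frac3{14}(d+1)^2$ for $d\ge4$. For $d\ge2$ and $P\in\mathcal P_d$,
\[
\capa\overline\Omega\cdot\sup_{\overline\Omega}|P'|\le B_d\,t(P)\le C_d\,t(P).
\]
\end{theorem}

\begin{corollary}\label{dual}
Let $P\in\mathcal P_d$, let $b\in\partial\Omega$ be a critical point, and let $\gamma=f([0,P(b)])$. Then
\[
S(P,b)\ge\frac{\capa\gamma}{\capa[0,b]}\cdot\frac1{2B_d}\ge\frac1{2B_d}\ge\frac{(d-\frac12)^{1/d}}{d^2}.
\]
In particular, $S(P,b)\ge\frac7{3(d+1)^2}$ when $d\ge4$.
\end{corollary}

Such a point $b$ exists by the maximality of $t(P)$. The corollary contains the lower bounds in \cite[Corollaries 2 and 3]{JN}. It also confirms the suggestion in \cite[Section 4.2]{JN} that a bound $c_0/d^2$ with $c_0>1$ should hold for large $d$.

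Theorems 1 and 2 of \cite{JN} concern the original mean value problem. They are independent of the Result, and are deduced there chiefly from a covering theorem of Cunningham. We do not reprove them in full, but Section~\ref{sec:mean} recovers the asymptotic statements, Theorem 1(iv) and (v), without Cunningham's theorem.

\subsection{Notation and background}

We write $\D$ for the unit disk, $\T$ for its boundary, $\Delta=\{|w|>1\}\cup\{\infty\}$, and $m$ for normalized arc length on $\T$.

The only earlier proof of the Result that we know is the one in \cite{JN}. It first shows that an extremal polynomial exists, which requires continuity theorems for the inverse branches and for the capacity. It then moves the critical values by the quasiconformal method of Eremenko and Hayman \cite{EH} until the whole lemniscate is connected. Finally it compares capacities and applies Eremenko's inequality, whose own proof is also quasiconformal.

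Here we work with the given polynomial. At a boundary point $z_0$, the number $|P'(z_0)|$ is the modulus of the leading coefficient times the product of the distances from $z_0$ to the other solutions of $P(z)=P(z_0)$. We apply Goluzin's inequality at those solutions. Because $|P|$ is constant on $\partial\Omega$, Schwarz reflection produces factors that cancel Goluzin's lower bound exactly. What remains is controlled by the Lipschitz constant of a circle homeomorphism.

Several ingredients are borrowed, although we prove each of them.
\begin{itemize}
\item The rational function $g$ of Section~\ref{sec:g} is taken from the proof of \cite[Theorem 5]{JN}. The construction goes back to work on fingerprints of lemniscates \cite{EKS,You}.
\item Lemma~\ref{lip} and its proof are a special case of Kovalev and Yang \cite[Theorem 1.2(i)]{KY}, who use an identity from \cite{DGM}.
\item Lemma~\ref{gol} is a classical inequality of Goluzin; see \cite[Chapter 4]{Duren}.
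\item The passage from Theorem~\ref{main} to Corollary~\ref{dual} is that of \cite[Section 4.1]{JN}.
\end{itemize}

Section~\ref{sec:tools} sets up these tools. Section~\ref{sec:markov} contains the new step, Proposition~\ref{key}, followed by the proofs of Theorem~\ref{main} and Corollary~\ref{dual}.

\section{The exterior conformal map}\label{sec:tools}

Until the end of Section~\ref{sec:key}, $P$ has degree exactly $d=n+1$, leading coefficient $p$, and $t(P)=1$. Put $R=\capa\overline\Omega$. Let $\psi(w)=Rw+O(1)$ map $\Delta$ conformally onto the exterior of $\overline\Omega$. By Carath\'eodory's theorem, $\psi$ extends to a homeomorphism of the closures.

\subsection{A rational homeomorphism of the circle}\label{sec:g}

The function $g=P\circ\psi$ maps $\T$ homeomorphically onto itself. By reflection it extends to a rational function with $g(1/\bar w)=1/\overline{g(w)}$. In $\Delta$ it has a pole of order $d$ at $\infty$ and no other pole. It has $n$ zeros there, since $P$ has exactly one zero in $\overline\Omega$. Therefore
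\begin{equation}\label{g}
g(w)=\lambda w^d\prod_{k=1}^n\frac{1-\bar a_kw}{w-a_k},\qquad|\lambda|=1,\quad0<|a_k|<1 .
\end{equation}
Thus $g$ has degree $2n+1$, and $g(w)\sim\alpha w^d$ at $\infty$, where
\begin{equation}\label{alpha}
\alpha=pR^d,\qquad|\alpha|=|a_1\cdots a_n|.
\end{equation}
The angular derivative of $\arg g$ on $\T$ is
\begin{equation}\label{rho}
\rho(w)=\frac{wg'(w)}{g(w)}=d-\sum_{k=1}^n\frac{1-|a_k|^2}{|w-a_k|^2}.
\end{equation}
It has mean $1$, and it does not change sign because $g|_\T$ is injective. So $\rho=|g'|\ge0$, and $d\sigma=\rho\,dm$ is a probability measure which $g$ carries to $m$. By \eqref{rho} and Poisson's formula,
\begin{equation}\label{poisson}
\int_\T\log|1-w/v|\,d\sigma(w)=-\sum_{k=1}^n\log|1-a_k/v|
\end{equation}
for $|v|>1$. By dominated convergence this also holds for $|v|=1$.

Set
\[
K=\frac{d+1}2,\qquad A(w)=\prod_{k=1}^n(w-a_k),\qquad
G(w,v)=\left|\frac{g(w)-g(v)}{w-v}\right|\quad(w,v\in\T),
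\]
with $G(v,v)=\rho(v)$.

\begin{lemma}\label{lip}
We have $\rho\le K$ on $\T$.
\end{lemma}

\begin{proof}
The function $\Theta=w^{d+1}/g$ is a Blaschke product of degree $d$ with $\Theta(0)=0$, and $w\Theta'/\Theta=d+1-\rho>0$ on $\T$. Given $u_1\in\T$, let $u_1,\dots,u_d\in\T$ be the solutions of $\Theta(w)=\tau$, where $\tau=\Theta(u_1)$. The rational function $\tau/\bigl(w(\Theta(w)-\tau)\bigr)$ is $O(w^{-2})$ at $\infty$, so its residues sum to zero. That is,
\[
\sum_{j=1}^d\frac1{d+1-\rho(u_j)}=1 .
\]
Each term is at least $1/(d+1)$, so the first is at most $2/(d+1)$. This says that $\rho(u_1)\le K$.
\end{proof}

\begin{lemma}\label{Abound}
If $d\ge3$, then $|A|\le\frac{2\sqrt2}\pi K$ on $\T$.
\end{lemma}

\begin{proof}
Fix $v\in\T$, and let $s=s(w)\in[0,\pi]$ be the arc distance from $g(w)$ to $g(v)$. By Lemma~\ref{lip}, the arc distance from $w$ to $v$ is at least $s/K$. Since $K\ge2$, concavity of the sine gives
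\[
|w-v|\ge2\sin\frac s{2K}\ge\frac4K\sin\frac s4 .
\]
As $|g(w)-g(v)|=4\sin\frac s4\cos\frac s4$, we get $G(w,v)\le K\cos\frac s4$.

Because $g$ carries $\sigma$ to $m$, the variable $s$ is uniformly distributed on $[0,\pi]$ under $\sigma$, and $\int\log|g(w)-g(v)|\,d\sigma(w)=0$. Now \eqref{poisson} and Jensen's inequality give
\[
|A(v)|=\exp\int_\T\log G(w,v)\,d\sigma(w)\le\frac K\pi\int_0^\pi\cos\frac s4\,ds=\frac{2\sqrt2}\pi K.\qedhere
\]
\end{proof}

\subsection{Goluzin's inequality}

For $|w|>1$ and $|v|\ge1$, put
\[
\Psi(w,v)=\frac{\psi(w)-\psi(v)}{R(w-v)},\qquad\Psi(w,w)=\frac{\psi'(w)}R .
\]

\begin{lemma}\label{gol}
For any finite points $w_1,\dots,w_n\in\Delta$, not necessarily distinct,
\[
\prod_{j,k=1}^n|\Psi(w_j,w_k)|\ge\prod_{j,k=1}^n\Bigl|1-\frac1{w_j\bar w_k}\Bigr| .
\]
\end{lemma}

\begin{proof}
This is the usual area argument. The function $\prod_k\Psi(w,w_k)$ is holomorphic and zero-free in $\Delta$ and equals $1$ at $\infty$, so it has a logarithm $\sum_{\ell\ge1}\beta_\ell w^{-\ell}$. Put $q_\ell=\sum_kw_k^{-\ell}$, and let $1<r<\min|w_k|$. There is a branch $h$ of $\log\prod_k(z-\psi(w_k))$ on and inside the curve $\psi(r\T)$. For $|w|=r$,
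\[
h(\psi(w))=\text{const}-\sum_{\ell\ge1}\frac{q_\ell}\ell w^\ell+\sum_{\ell\ge1}\beta_\ell w^{-\ell}.
\]
Green's formula on the inside of that curve gives
\[
0\le\frac1\pi\iint|h'|^2=\frac1{2\pi i}\oint\bar h\,dh=\sum_\ell\frac{|q_\ell|^2}\ell r^{2\ell}-\sum_\ell\ell|\beta_\ell|^2r^{-2\ell}.
\]
Letting $r\to1$, we find $\sum\ell|\beta_\ell|^2\le\sum|q_\ell|^2/\ell$. By the Cauchy--Schwarz inequality,
\[
\sum_{j,k}\log|\Psi(w_j,w_k)|=\operatorname{Re}\sum_\ell\beta_\ell q_\ell\ge-\sum_\ell\frac{|q_\ell|^2}\ell=\sum_{j,k}\log\Bigl|1-\frac1{w_j\bar w_k}\Bigr|.\qedhere
\]
\end{proof}

\section{The Markov type inequality}\label{sec:markov}

\subsection{A pointwise estimate}\label{sec:key}

\begin{proposition}\label{key}
Let $w_0\in\T$, $z_0=\psi(w_0)$ and $I=\int_\T\log|A|\,d\sigma$. Then
\[
R^2|P'(z_0)|^2\le\rho(w_0)\,|A(w_0)|^2\,e^{I}.
\]
\end{proposition}

\begin{proof}
We may assume $P'(z_0)\ne0$. Since $P$ is injective on $\overline\Omega$, the other $n$ solutions of $P(z)=P(z_0)$, counted with multiplicity, lie outside $\overline\Omega$. Write them as $\psi(w_1),\dots,\psi(w_n)$ with $|w_k|>1$. Factoring $P-P(z_0)$ gives
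\[
g(w)-g(w_0)=\alpha\prod_{k=0}^n(w-w_k)\Psi(w,w_k)\qquad(|w|>1).
\]
By reflection, $g-g(w_0)$ also vanishes at $1/\bar w_1,\dots,1/\bar w_n$. Together with $w_0,\dots,w_n$, these account for all its $2n+1$ zeros, so
\begin{equation}\label{factor}
g(w)-g(w_0)=\alpha(w-w_0)\prod_{k=1}^n\frac{(w-w_k)(w-1/\bar w_k)}{w-a_k}.
\end{equation}
Comparing the two factorizations, we obtain
\[
\Psi(w,w_0)\prod_{k=1}^n\Psi(w,w_k)=\prod_{k=1}^n\frac{1-1/(w\bar w_k)}{1-a_k/w}\qquad(|w|>1).
\]
Take $w=w_j$ and multiply over $j=1,\dots,n$. The numerators on the right give exactly the lower bound in Lemma~\ref{gol}. With $N(w)=\prod_{j=1}^n(1-w/w_j)$, that lemma and \eqref{poisson} therefore yield
\[
\prod_{j=1}^n|\Psi(w_j,w_0)|\le\prod_{j,k=1}^n\frac1{|1-a_k/w_j|}=\exp\int_\T\log|N|\,d\sigma .
\]
Now
\[
RP'(z_0)=Rp\prod_{j=1}^n\bigl(z_0-\psi(w_j)\bigr)=\alpha\prod_{j=1}^n(w_0-w_j)\Psi(w_j,w_0).
\]
Putting $\kappa=|\alpha w_1\cdots w_n|$ and squaring, we get
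\begin{equation}\label{almost}
R^2|P'(z_0)|^2\le\kappa|N(w_0)|^2\cdot\exp\int_\T\log\bigl(\kappa|N|^2\bigr)\,d\sigma .
\end{equation}
For $w\in\T$ we have $|w-1/\bar w_k|=|1-w/w_k|$, so \eqref{factor} gives
\[
\kappa|N(w)|^2=|A(w)|\,G(w,w_0).
\]
Hence the first factor in \eqref{almost} is $|A(w_0)|\rho(w_0)$. The second is $e^I|A(w_0)|$, by \eqref{poisson} and the identity $\int\log|g-g(w_0)|\,d\sigma=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The sequence $B_d$ is increasing, so we may assume $\deg P=d$. Dividing $P$ by $t(P)$, we may assume $t(P)=1$. By the maximum principle it suffices to show that $R|P'(z_0)|\le B_d\le C_d$ for $z_0\in\partial\Omega$.

\medskip\noindent\emph{Degree $d\ge4$.}
Since $e^I\le\max_\T|A|$, Proposition~\ref{key} and Lemmas~\ref{lip} and~\ref{Abound} give
\[
R|P'(z_0)|\le\Bigl(\frac{2\sqrt2}\pi\Bigr)^{3/2}K^2=(0.8542\ldots)K^2<\frac67K^2=B_d .
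\]
Also $d^{1/d}\le\sqrt2$ for $d\ge4$, so
\[
\frac{B_d}{C_d}=\frac37\Bigl(1+\frac1d\Bigr)^2\Bigl(d-\frac12\Bigr)^{1/d}\le\frac37\cdot\frac{25}{16}\cdot\sqrt2<1 .
\]

\medskip\noindent\emph{Degree $3$.}
Here $K=2$, and we estimate $I$ by Parseval's identity. Put $s_\ell=a_1^\ell+a_2^\ell$. By \eqref{rho}, $\rho=1-2\operatorname{Re}\sum_{\ell\ge1}s_\ell\bar w^\ell$, while $\log|A|=-\operatorname{Re}\sum_{\ell\ge1}s_\ell\bar w^\ell/\ell$ on $\T$. As $\rho^2\le2\rho$,
\[
I=\sum_\ell\frac{|s_\ell|^2}\ell\le\sum_\ell|s_\ell|^2=\frac12\Bigl(\int_\T\rho^2\,dm-1\Bigr)\le\frac12 .
\]
Proposition~\ref{key} and the same two lemmas now give
\[
R|P'(z_0)|\le\sqrt2\cdot\frac{4\sqrt2}\pi\cdot e^{1/4}=B_3=3.269\ldots<3.315\ldots=C_3 .
\]

\medskip\noindent\emph{Degree $2$.}
The inequality $\rho(a_1/|a_1|)\ge0$ reads $\frac{1+|a_1|}{1-|a_1|}\le2$. So $|p|R^2=|a_1|\le\frac13$ by \eqref{alpha}. The only critical value $v$ of $P$ has modulus $t(P)=1$, and $(P')^2=4p(P-v)$. Hence
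\[
R^2|P'(z_0)|^2\le8|p|R^2\le\frac83=B_2^2=C_2^2 .
\]
This proves Theorem~\ref{main}.\qed

\subsection{Proof of Corollary \ref{dual}}

Multiply $P$ by a constant so that $P(b)=1$; then $t(P)=1$. Put $z_*=f(\frac12)$ and $Q(z)=2P(z+z_*)-1$, so that $Q\in\mathcal P_d$. The branch of $Q^{-1}$ fixing $0$ is $f(\frac{1+\zeta}2)-z_*$. It is holomorphic in $\D$ and tends to a critical point of $Q$ as $\zeta\to1$. Thus $t(Q)=1$, and $\overline{D(Q,1)}$ contains the arc $\gamma-z_*$.

At the endpoint $-z_*$ of this arc, $Q'(-z_*)=2P'(0)$. Theorem~\ref{main} applied to $Q$ gives $2|P'(0)|\capa\gamma\le B_d$. Since $\capa[0,b]=|b|/4$,
\[
S(P,b)=\frac1{|bP'(0)|}\ge\frac{\capa\gamma}{\capa[0,b]}\cdot\frac1{2B_d}.
\]
The remaining inequalities hold because a continuum joining $0$ to $b$ has capacity at least $|b|/4$, and because $B_d\le C_d$.\qed

\section{The asymptotic mean value bound}\label{sec:mean}

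This section is not needed for Theorem~\ref{main}. It uses the classical logarithmic form of the area theorem.

\begin{proposition}
Let $P(z)=pz^d+\dots+z$ have degree $d\ge2$ and $t(P)=1$. Suppose that $\varepsilon=\frac1d\log\frac1{|p|}$ is at most $\frac1{13}$. Then $\varepsilon>0$, and every critical point $b\in\partial\Omega$ satisfies
\[
S(P,b)\le1+2x,\qquad\text{where}\quad x=\sqrt{\varepsilon\log(2e/\varepsilon)} .
\]
\end{proposition}

The hypotheses of \cite[Theorem 1(iv) and (v)]{JN} give $\varepsilon\le\frac1{15}$ and $\varepsilon\le d^{-1/2}\le\frac1{13}$ respectively. Since $x$ increases with $\varepsilon$ in this range, both statements follow, with the factor $2$ in place of $3$.

\begin{proof}
Write $\log(f(\zeta)/\zeta)=\sum_{\ell\ge1}c_\ell\zeta^\ell$ and $\log(\psi(w)/(Rw))=\sum_{\ell\ge1}c_\ell^*w^{-\ell}$. For $r<1$, Green's formula shows that the integral of $1/(\pi|z|^2)$ over the region between $f(r\T)$ and $\psi(r^{-1}\T)$ equals
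\[
2\log(R/r^2)-\sum_\ell\ell\bigl(|c_\ell|^2+|c_\ell^*|^2\bigr)r^{2\ell}.
\]
This is positive, and $\log R<\varepsilon$ by \eqref{alpha}. Hence $\sum\ell|c_\ell|^2\le2\log R<2\varepsilon$.

Choose $r$ with $1-r^2=\eta:=\sqrt{\varepsilon/(2e)}$. By the Cauchy--Schwarz inequality,
\[
|\log(f(\zeta)/\zeta)|\le\sqrt{2\varepsilon\log(1/\eta)}=x\qquad(|\zeta|=r).
\]
So $\Omega$ contains the disk $|z|<re^{-x}$. From $\varepsilon\le\frac1{13}$ we get $x<0.6$ and $\eta\le x/4$. Therefore
\[
S(P,b)=\frac1{|b|}\le\frac{e^x}{\sqrt{1-\eta}}\le e^{x+\eta}\le e^{5x/4}\le1+2x .
\]
The last step holds by convexity, since $e^{0.75}<2.2$.
\end{proof}

\end{document}
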